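\documentclass{amsart}
\usepackage{amsmath, amsfonts, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[A short proof of the Grinberg--Jackson theorem]
    {A short proof of the Grinberg--Jackson theorem on the maximal flat
    Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a symmetric space of compact type, and let $\tau$ be the transform
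that integrates a function over each maximal flat of $M$. Grinberg and Jackson
proved that the kernel of $\tau$ in $L^2(M)$ is the orthogonal complement of
the functions that descend to the adjoint form of $M$. We give a short proof
of their theorem. It rests on Fourier series along the flats, one integration
by parts, and an induction on the number of terms in a sum of restricted
roots. No highest weight theory is used.
\end{abstract}
\maketitle


\section{Introduction}

A continuous function on the round sphere $S^2$ has zero integral over every
great circle exactly when it is odd. This theorem of Funk (\cite{funk13}) grew
out of his work on surfaces with only closed geodesics. It says that great
circles detect the part of a function that lives on $\mathbb{RP}^2$, and
nothing else.

On a symmetric space $M$ of compact type, one may continue to integrate over
closed geodesics (see \cite{helgason07,ktv09}), or one may replace the great
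circles by the maximal flat totally geodesic tori. The second choice gives the
\emph{maximal flat Radon transform}. Its analogue for symmetric two-forms is
tied to isospectral deformations by work of Guillemin (\cite{gui79}), and
Gasqui and Goldschmidt studied it in depth for the Grassmannians
(\cite{gasqui04}). The role of the projective plane is taken over by the
\emph{adjoint form} $\ad(M)$, the smallest symmetric space covered by $M$.
Grinberg conjectured (\cite{gri92}) that the transform is injective on
functions just when $M=\ad(M)$. Grinberg and Jackson (\cite{gj17}) settled the
conjecture by identifying the kernel with the orthogonal complement of
$L^2(\ad(M))$ in $L^2(M)$.

Their proof, the only one known to us, treats one irreducible spherical
representation at a time. It finds all the weights occurring in the invariant
vector by descending from the highest weight, and then reads off whether zero
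is among them. Most of the work goes into controlling this descent, which calls
for compatible orderings of the roots and restricted roots, two Weyl groups,
and a comparison of two lattices. (The question can also be phrased as the
non-vanishing of the constant term of a zonal spherical function. In that form
it is related to positivity results for Heckman--Opdam polynomials such as
those of \cite{sahi00}, which we do not use.)

In the present paper we prove the same theorem (Theorem~\ref{thm:main}) by an
induction that starts at the weight zero. Expand a function $f$ in a Fourier
series along each flat, with coefficients $f_\mu$, so that the transform of $f$
is $f_0$. For a restricted root $\alpha$ with $(\mu,\alpha)>0$, an integration
by parts shows that $f_{\mu-2\alpha}=0$ forces $f_\mu=0$. Since a non-zero sum
of vectors has positive inner product with one of its terms, the vanishing of
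$f_0$ spreads to the whole lattice generated by the doubled restricted roots.
The coefficients indexed by this lattice add up to the projection of $f$ onto
$L^2(\ad(M))$, and the theorem follows. On $S^2$ the argument says that if the
zeroth Fourier coefficient vanishes on all great circles, then so does the
second, then the fourth, and so on. We never decompose $L^2(M)$ into
irreducible representations, and we need no multiplicity-one theorem, Cartan
subalgebra, positive system, or Weyl group.

Several ingredients are borrowed. From \cite{gj17} we take the description of
the transform as an average over a torus (Theorem~3.1 there), the factorization
in our Lemma~\ref{lem:F} (Lemma~5.1 there, adapted from
\cite[Proposition~1]{kr71}), and the idea of linking two weight components
through an element of the isotropy algebra (the last step in the proof of
Theorem~4.11 there). All three are proved below. The norm identity in
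Lemma~\ref{lem:energy} is of the kind used by Guillemin and Kazhdan on the
circle bundle of a surface (\cite{gk80}), and choosing a summand that pairs
positively with a sum of roots is a standard device (compare
\cite[\S13.4]{hum72}). What is new is the outward induction, which makes it
unnecessary to determine the weights of the invariant vectors.

We set up notation in Section~\ref{sec:prelim} and identify the transform with
$f\mapsto f_0$ in Section~\ref{sec:transform}. Section~\ref{sec:coeff} contains
the induction, Section~\ref{sec:adjoint} describes the adjoint form by means of
Fourier coefficients, and Section~\ref{sec:main} draws the conclusion.


\section{Preliminaries}
\label{sec:prelim}

This section lists the textbook facts on which the proof depends.

\subsection{Symmetric spaces and their flats}

Throughout, $M$ is a Riemannian globally symmetric space of compact type with
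base point $p$. Its connected isometry group $G$ is compact and semisimple, and
$M=G/K$, where $K$ is the stabilizer of $p$. Conjugation by the geodesic
symmetry at $p$ is an involution $\theta$ of $G$. Write
$\lie{g}=\lie{k}\oplus\lie{p}$ for the decomposition of the real Lie algebra of
$G$ into the $+1$ and $-1$ eigenspaces of $\theta$. Then $\theta$ fixes $K$
pointwise, and the identity component $K_0$ of $K$ has Lie algebra $\lie{k}$
(\cite[Theorem~IV.3.3]{helgason78}).

Choose a maximal abelian subspace $\lie{a}$ of $\lie{p}$. The group
$A=\exp\lie{a}$ is a torus, on which $\theta$ acts by inversion. The orbit
$T=Ap$ is a maximal flat totally geodesic torus, the set $M'$ of all such tori
is the $G$-orbit of $T$, and
\begin{equation}
\label{eq:kak}
G=K_0AK_0
\end{equation}
(\cite[Proposition~V.6.1, Theorems~V.6.2 and~V.6.7]{helgason78}).

\subsection{The adjoint form}

The center $Z$ of $G$ is finite, and equals the kernel of $\Ad$ because $G$ is
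connected. As in \cite{gj17}, the \emph{adjoint form} of $M$ is
$$\ad(M)=G/K_Z,\qquad\text{where}\qquad
K_Z=\{g\in G\mid\theta(g)^{-1}g\in Z\}.$$
The group $K_Z$ contains $K$. The map $g\mapsto\theta(g)^{-1}g$ is a
homomorphism $K_Z\to Z$ whose kernel is the fixed group of $\theta$. Hence
$K_0$ is the identity component of $K_Z$, and so is normal in $K_Z$, and the
projection $\pi:M\to\ad(M)$ is a finite covering.

\subsection{Characters and restricted roots}

Let $(\cdot,\cdot)$ be the negative of the Killing form. It is an invariant
inner product on $\lie{g}$, and we extend it bilinearly to the complexification
$\lie{g}_\cplx$. We also extend $\theta$ linearly to $\lie{g}_\cplx$, and write
$X\mapsto\Xb$ for conjugation with respect to $\lie{g}$.

We regard the character group $\widehat{A}$ as a lattice in $\lie{a}$, the
value of $\mu\in\widehat{A}$ at $a=\exp H$ being $a^\mu=e^{i(\mu,H)}$. Under
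$A$, the space $\lie{g}_\cplx$ is the direct sum of the subspaces
$$\lie{g}_\alpha=\{X\in\lie{g}_\cplx\mid
\Ad(a)X=a^\alpha X\text{ for all }a\in A\},\qquad\alpha\in\widehat{A}.$$
The non-zero $\alpha$ with $\lie{g}_\alpha\neq0$ are the \emph{restricted
roots}, and form a set $\Sigma$. Both $\theta$ and conjugation carry
$\lie{g}_\alpha$ onto $\lie{g}_{-\alpha}$; in particular $\Sigma=-\Sigma$.

We shall use Pontryagin duality in the following form
(\cite[\S2.1]{rudin62}): if $\Gamma$ is a subgroup of $\widehat{A}$, then a
character that is trivial on $\bigcap_{\gamma\in\Gamma}\ker\gamma$ belongs to
$\Gamma$.

\subsection{Fourier coefficients}

All invariant measures are normalized to have mass one. Pullback to $G$ then
embeds $L^2(M)$, $L^2(\ad(M))$ and $L^2(M')$ isometrically in $L^2(G)$, and we
treat them as closed subspaces. The first two consist of the vectors fixed by
$K$ and by $K_Z$, respectively, under the unitary representation
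$(R(g)f)(x)=f(xg)$. The inclusion $L^2(\ad(M))\subseteq L^2(M)$ is pullback
along $\pi$.

For $f\in L^2(G)$ and $\mu\in\widehat{A}$, put
$$f_\mu=\int_A a^{-\mu}R(a)f\,da.$$
This is the orthogonal projection of $f$ onto the subspace where each $R(a)$
acts by the scalar $a^\mu$, and $f$ is the orthogonal sum of the $f_\mu$. If
$f$ is smooth, so is each $f_\mu$.

Differentiating $R$ gives an action of $\lie{g}_\cplx$ on $C^\infty(G)$ by
left-invariant vector fields. Real vector fields of this kind are
skew-symmetric, so the formal adjoint of $X$ is $-\Xb$. For smooth $f$ we have
\begin{equation}
\label{eq:shift}
Hf_\mu=i(\mu,H)f_\mu\quad(H\in\lie{a}),\qquad
(Xf)_\mu=Xf_{\mu-\alpha}\quad(X\in\lie{g}_\alpha),
\end{equation}
the second formula because $R(a)X=a^\alpha XR(a)$.


\section{The transform as a Fourier coefficient}
\label{sec:transform}

For continuous $f$ on $M$, the maximal flat Radon transform $\tau f$ is the
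function on $M'$ whose value at a torus is the mean of $f$ over that torus.

\begin{lem}
\label{lem:tau}
The transform extends uniquely to a bounded operator $\tau:L^2(M)\to L^2(M')$,
and $\tau f=f_0$ for all $f\in L^2(M)$.
\end{lem}

\begin{proof}
The normalized volume of $T=Ap$ is $A$-invariant, so it is the image of Haar
measure under $a\mapsto ap$. For continuous $f$ this gives
$(\tau f)(gT)=\int_Af(gap)\,da=f_0(g)$. Now $f\mapsto f_0$ is an orthogonal
projection, and continuous functions are dense in $L^2(M)$.
\end{proof}


\section{Fourier coefficients of $\lie{k}$-invariants}
\label{sec:coeff}

In this section we show that the vanishing of $f_0$ propagates to a lattice of
coefficients (Theorem~\ref{thm:propagate}). We first normalize a root vector.

\begin{lem}
\label{lem:X}
For each $\alpha\in\Sigma$ there is an $X\in\lie{g}_\alpha$ with
$X+\Xb\in\lie{k}$ and $[X,\Xb]=i\alpha$.
\end{lem}

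\begin{proof}
The map $X\mapsto\theta\Xb$ is a conjugate-linear involution of
$\lie{g}_\alpha$, so it fixes some $X\neq0$. Scale $X$ by a positive number so
that $(X,\Xb)=1$. Since $\theta$ exchanges $X$ and $\Xb$, the real vector
$X+\Xb$ lies in $\lie{k}$, and the real vector $Y=-i[X,\Xb]$ lies in $\lie{p}$.
Moreover $Y$ is fixed by $\Ad(A)$, so $Y\in\lie{a}$ by maximality of $\lie{a}$.
For $H\in\lie{a}$ we have $(H,Y)=-i([H,X],\Xb)=(\alpha,H)$, and therefore
$Y=\alpha$.
\end{proof}

\begin{lem}
\label{lem:energy}
Let $\alpha$ and $X$ be as in Lemma~\ref{lem:X}, and let $f\in L^2(M)$ be
smooth. Then for every $\mu\in\widehat{A}$,
$$\norm{Xf_{\mu-2\alpha}}^2=\norm{Xf_\mu}^2+(\mu,\alpha)\norm{f_\mu}^2.$$
In particular, if $(\mu,\alpha)>0$ and $f_{\mu-2\alpha}=0$, then $f_\mu=0$.
\end{lem}

\begin{proof}
As $f$ is right $K$-invariant, $(X+\Xb)f=0$. By \eqref{eq:shift}, the
coefficient of index $\mu-\alpha$ in this equation is
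$$Xf_{\mu-2\alpha}+\Xb f_\mu=0.$$
Integrating by parts, and using $[X,\Xb]=i\alpha$ and \eqref{eq:shift}, we
obtain
$$\norm{\Xb f_\mu}^2-\norm{Xf_\mu}^2
=-\inprod{[X,\Xb]f_\mu}{f_\mu}=(\mu,\alpha)\norm{f_\mu}^2.$$
The two displays together give the identity.
\end{proof}

\begin{defn}
Let $\Lambda$ be the subgroup of $\widehat{A}$ generated by
$\{2\alpha\mid\alpha\in\Sigma\}$.
\end{defn}

\begin{thm}
\label{thm:propagate}
If $f\in L^2(M)$ and $f_0=0$, then $f_\mu=0$ for all $\mu\in\Lambda$.
\end{thm}

\begin{proof}
Suppose first that $f$ is smooth. Since $\Sigma=-\Sigma$, each $\mu\in\Lambda$
can be written as $2\alpha_1+\dots+2\alpha_n$ with $n\geq0$ and
$\alpha_j\in\Sigma$. We use induction on $n$. If $\mu=0$, as happens when
$n=0$, then $f_\mu=0$ by hypothesis. Otherwise
$$0<(\mu,\mu)=2(\mu,\alpha_1)+\dots+2(\mu,\alpha_n),$$
so $(\mu,\alpha_j)>0$ for some $j$. The element $\mu-2\alpha_j$ is a sum of
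$n-1$ doubled roots, so $f_{\mu-2\alpha_j}=0$ by induction.
Lemma~\ref{lem:energy} now gives $f_\mu=0$.

For general $f$, take $\varphi\in C^\infty(G)$ and form the smooth function
$(\varphi*f)(g)=\int_G\varphi(x)f(x^{-1}g)\,dx$. Left convolution commutes with
$R$, so $\varphi*f\in L^2(M)$ and $(\varphi*f)_\mu=\varphi*f_\mu$ for all
$\mu$. By the smooth case, $\varphi*f_\mu=0$ for $\mu\in\Lambda$. Letting
$\varphi$ run through an approximate identity, we get $f_\mu=0$.
\end{proof}


\section{Functions on the adjoint form}
\label{sec:adjoint}

In this section we show that the coefficients indexed by $\Lambda$ are exactly
those that belong to $\ad(M)$.

\begin{lem}
\label{lem:F}
Put $F=A\cap K_Z$. Then $K_Z=FK_0$, and a character of $A$ is trivial on $F$
if and only if it lies in $\Lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:kak}, any $g\in K_Z$ has the form $k_1ak_2$ with $k_1,k_2\in K_0$
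and $a\in A$. Then $a=k_1^{-1}gk_2^{-1}$ lies in $F$, and
$g=a(a^{-1}k_1a)k_2\in FK_0$ because $K_0$ is normal in $K_Z$. The reverse
inclusion is clear.

For $a\in A$ we have $\theta(a)^{-1}a=a^2$. Thus $a\in F$ if and only if
$\Ad(a^2)=1$, that is, if and only if $a^{2\alpha}=1$ for all
$\alpha\in\Sigma$. So $F$ is the common kernel of the characters in $\Lambda$,
and the second assertion follows from Pontryagin duality.
\end{proof}

\begin{thm}
\label{thm:projection}
The orthogonal projection of $f\in L^2(M)$ onto $L^2(\ad(M))$ is
$\sum_{\mu\in\Lambda}f_\mu$.
\end{thm}

\begin{proof}
Let $P=\int_FR(a)\,da$ be the orthogonal projection of $L^2(G)$ onto its right
$F$-invariants. It fixes $f_\mu$ if $\mu$ is trivial on $F$, and kills $f_\mu$
otherwise. By Lemma~\ref{lem:F}, therefore, $Pf=\sum_{\mu\in\Lambda}f_\mu$.

Since $F$ normalizes $K_0$ and $f$ is right $K_0$-invariant, $Pf$ is invariant
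under $K_0$ as well as $F$. Hence it is invariant under $FK_0=K_Z$, and lies in
$L^2(\ad(M))$. Finally, $f-Pf$ is orthogonal to all right $F$-invariants, and
these include $L^2(\ad(M))$.
\end{proof}


\section{The main result}
\label{sec:main}

\begin{thm}[Grinberg--Jackson]
\label{thm:main}
Let $M$ be a Riemannian globally symmetric space of compact type. A function
$f\in L^2(M)$ satisfies $\tau f=0$ if and only if it is orthogonal to the image
of the pullback $\pi^*:L^2(\ad(M))\to L^2(M)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:tau}, $\tau f=0$ means that $f_0=0$. By
Theorem~\ref{thm:propagate} and the fact that $0\in\Lambda$, this holds if and
only if $f_\mu=0$ for all $\mu\in\Lambda$. By Theorem~\ref{thm:projection}, the
latter condition says that $f$ is orthogonal to $L^2(\ad(M))$.
\end{proof}

\begin{cor}
The transform $\tau$ is injective if and only if $M=\ad(M)$.
\end{cor}

\begin{proof}
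By the theorem, $\tau$ is injective exactly when the closed subspace
$L^2(\ad(M))$ is all of $L^2(M)$. This is so if $K=K_Z$. If $K\neq K_Z$, a
continuous function on $M$ that separates two points in a fiber of $\pi$ lies
outside that subspace.
\end{proof}


\begin{thebibliography}{KTV09}

\bibitem[Fun13]{funk13}
P.~Funk, \emph{\"Uber Fl\"achen mit lauter geschlossenen geod\"atischen
Linien}, Math. Ann. \textbf{74} (1913), 278--300.

\bibitem[GG04]{gasqui04}
J.~Gasqui and H.~Goldschmidt, \emph{Radon transforms and the rigidity of the
Grassmannians}, Ann. of Math. Stud., vol.~156, Princeton University Press,
2004.

\bibitem[Gri92]{gri92}
E.~L. Grinberg, \emph{Aspects of flat Radon transforms}, Contemp. Math.
\textbf{140} (1992), 73--85.

\bibitem[GJ17]{gj17}
E.~L. Grinberg and S.~G. Jackson, \emph{On the kernel of the maximal flat Radon
transform on symmetric spaces of compact type}, J. Lie Theory \textbf{27}
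(2017), no.~3, 623--636. Statement numbers refer to arXiv:1406.7219.

\bibitem[Gui79]{gui79}
V.~Guillemin, \emph{On micro-local aspects of analysis on compact symmetric
spaces}, Seminar on micro-local analysis, Ann. of Math. Stud., vol.~93,
Princeton University Press, 1979.

\bibitem[GK80]{gk80}
V.~Guillemin and D.~Kazhdan, \emph{Some inverse spectral results for negatively
curved $2$-manifolds}, Topology \textbf{19} (1980), 301--312.

\bibitem[Hel78]{helgason78}
S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces},
Academic Press, 1978.

\bibitem[Hel07]{helgason07}
S.~Helgason, \emph{The inversion of the X-ray transform on a compact symmetric
space}, J. Lie Theory \textbf{17} (2007), no.~2, 307--315.

\bibitem[Hum72]{hum72}
J.~E. Humphreys, \emph{Introduction to Lie algebras and representation theory},
Springer, 1972.

\bibitem[KTV09]{ktv09}
S.~Klein, G.~Thorbergsson, and L.~Verh\'oczki, \emph{On the Funk transform on
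compact symmetric spaces}, 2009, arXiv:0903.4754.

\bibitem[KR71]{kr71}
B.~Kostant and S.~Rallis, \emph{Orbits and representations associated with
symmetric spaces}, Amer. J. Math. \textbf{93} (1971), 753--809.

\bibitem[Rud62]{rudin62}
W.~Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

\bibitem[Sah00]{sahi00}
S.~Sahi, \emph{A new formula for weight multiplicities and characters}, Duke
Math. J. \textbf{101} (2000), 77--84.

\end{thebibliography}
\end{document}
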